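\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{theo*}{Theorem}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\Po{\operatorname{Po}}
\newcommand\cA{\mathcal A}
\newcommand\tc{t_{\mathsf c}}
\newcommand\ac{a_{\mathsf c}}
\newcommand\dc{d_{\mathsf c}}
\newcommand\tcx{t_{\mathsf c}^*}
\newcommand\acx{a_{\mathsf c}^*}
\newcommand\tpi{\tilde\pi}
\newcommand\ind{\mathbf 1}
\newcommand\floor[1]{\lfloor#1\rfloor}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{A short proof of the phase transition\\
for bootstrap percolation\\ on a ring with random connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
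\maketitle

\begin{abstract}
Let $G^1_{n,p}$ be the union of a ring on $n$ vertices and the random graph
$G_{n,p}$. Starting from a random set of $A_0$ active vertices, activate
repeatedly every vertex with at least two active neighbours. Turova and
Vallier proved that the critical value of $A_0$ is, to first order, the same
as for $G_{n,p}$, and that for $n^{-1}\ll p\ll n^{-3/4}$ there are
nevertheless values of $A_0$ which activate almost all of $G^1_{n,p}$ but
not of $G_{n,p}$.

We give a short self-contained proof of both theorems. The graph is explored
only once, and the contribution of the ring is bounded by looking at five
consecutive vertices. The proof also removes a restriction on $p$ in the
subcritical case, and shows that for $p\ll n^{-3/4}$ the ring lowers the
critical value by an amount of exact order $n^{-2}p^{-3}$.
\end{abstract}

{\it MSC2020 subject classifications.} 05C80, 60K35, 60C05.

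\section{Introduction}

Bootstrap percolation goes back to the work of Chalupa, Leath and Reich
\cite{CLR} on disordered magnets. With threshold $2$, the only case
considered here, it is the following process on a graph with $n$ vertices.
The vertices of a set $\cA_0$, called \emph{seeds}, are \emph{active} from
the start. Any other vertex becomes active, and stays so, once two of its
neighbours are active. Write $A^*$ for the number of vertices which are
eventually active. One speaks of \emph{complete percolation} if $A^*=n$, and
of \emph{almost percolation} if $A^*=n-o(n)$.

The critical size of a random set of seeds is known for many graphs, among
them grids (Holroyd \cite{H}; Balogh, Bollob\'as, Duminil-Copin and Morris
\cite{BBDM}), random regular graphs (Balogh and Pittel \cite{BP}) and
$G_{n,p}$ (Janson, {\L}uczak, Turova and Vallier \cite{JLTV}; see Kang and
Makai \cite{KM} for another proof with stronger probability bounds). Graphs
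which combine a lattice with random edges have received less attention.
Janson, Kozma, Ruszink\'o and Sokolov \cite{JKRS} treat a non-monotone
process on such a graph in dimension two.

Our subject is the one-dimensional model of Turova and Vallier \cite{TV},
which was motivated by neuronal networks. The vertex set is
$V=\{1,\ldots,n\}$, with addition modulo $n$. The ring $R_n$ joins each $v$
to $v-1$ and $v+1$. In addition, each pair of vertices receives a
\emph{random edge} with probability $p=p(n)$, independently. Double edges
are merged, and the resulting graph is $G^1_{n,p}$. The set $\cA_0$ is
uniform among the subsets of $V$ of size $A_0=A_0(n)$, and independent of
the graph.

The question is how much the ring changes the phase transition known for
$G_{n,p}$. It is answered by Theorems 2.1 and 2.2 of \cite{TV}. We prove
both, in a somewhat stronger form, without using any result of \cite{TV} or
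\cite{JLTV}.

\section{Results}

\subsection{Notations}

Limits are taken as $n\to\infty$, and w.h.p.\ means with probability tending
to $1$. The symbols $O_P$ and $o_P$ have their usual meaning. Throughout the
paper we assume
\[
n^{-1}\ll p\ll n^{-1/2}.
\]
Put $\theta=1/(np)$ and
\[
\tc=\frac1{np^2}=n\theta^2,\qquad \ac=\frac{\tc}2,\qquad
\dc=p\tc^2=n\theta^3=\frac1{n^2p^3}.
\]
Then $p\tc=\theta\to0$, $\tc\to\infty$, $\dc=o(\tc)$, and
\begin{equation}\label{ratio}
\frac{\dc}{\sqrt{\ac}}=\sqrt2\left(\frac1{pn^{3/4}}\right)^2 .
\end{equation}
As in \cite{JLTV,TV}, let $\tpi(t)=\P\{\Po(tp)\ge2\}$ and
\[
\acx=\max_{0\le t\le3\tc}g(t),\qquad\text{where}\quad
g(t)=\frac{t-n\tpi(t)}{1-\tpi(t)},
\]
and let $\tcx$ be a point of maximum. Since
$\tpi(t)=\frac12(tp)^2(1+O(tp))$, we have, uniformly in $0\le x\le3$,
\begin{equation}\label{g}
\tpi(x\tc)=O(\theta^2),\qquad g(x\tc)=\bigl(x-x^2/2+o(1)\bigr)\tc .
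\end{equation}
In particular, $\acx\sim\ac$ and $\tcx\sim\tc$.

\subsection{Results}

To first order, the ring does not move the phase transition.

\begin{theo}\label{T1}
The following holds for bootstrap percolation on $G^1_{n,p}$.
\begin{enumerate}
\item If $A_0/\ac\to\alpha<1$, then
\[
A^*=\bigl(\varphi(\alpha)+o_P(1)\bigr)\tc,\qquad\text{where}\quad
\varphi(\alpha)=1-\sqrt{1-\alpha}.
\]
\item If $A_0/\ac\ge1+\delta$ for a fixed $\delta>0$, then w.h.p.\
$A^*>n-1/p=n-o(n)$. If moreover $2np-\log n\to\infty$, then w.h.p.\ $A^*=n$.
\end{enumerate}
\end{theo}

\begin{rem}
This contains Theorem 2.1 of \cite{TV}. There part (i) requires in addition
$p\gg\log n/(n\log(np))$, and complete percolation is obtained under the
stronger condition $2np\gg\log n+\log(np)$.
\end{rem}

The ring becomes visible in the critical case. For comparison, we first
quote what happens without it. Let $A_0^*$ be the final number of active
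vertices when only the random edges are used, so that $A_0^*\le A^*$, and
let $\Phi$ be the standard normal distribution function.

\begin{theo*}[from Theorem 3.6 of \cite{JLTV}]
If $(A_0-\acx)/\sqrt{\ac}\to y\in[-\infty,\infty]$, then
$\P\{A_0^*>n-1/p\}\to\Phi(y)$. If $y=-\infty$, then w.h.p.\ $A_0^*\le\tcx$.
\end{theo*}

\begin{theo}\label{T2}
Consider bootstrap percolation on $G^1_{n,p}$ with $A_0/\acx\to1$.
\begin{enumerate}
\item If $p\ll n^{-3/4}$ and $A_0\ge\acx-\dc/5$, then w.h.p.\
$A^*>n-1/p=n-o(n)$.
\item If
\[
\frac{A_0-\acx}{\sqrt{\ac}+\dc}\to-\infty,
\]
then w.h.p.\ $A^*\le\tcx\le(1+\varepsilon)\tc$ for each fixed
$\varepsilon>0$.
\end{enumerate}
\end{theo}

\begin{rem}
This contains Theorem 2.2 of \cite{TV}. By \eqref{ratio}, the hypothesis on
$A_0$ in part (i) of that theorem says that $A_0\ge\acx-o(\dc)$. Part (ii)
there assumes $p\gg n^{-2/3}$ and $(A_0-\acx)/\sqrt{\ac}\to-\infty$. This
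implies our hypothesis, since $\dc=O(\sqrt{\ac})$ as soon as
$p\ge n^{-3/4}$.
\end{rem}

For $p\ll n^{-3/4}$ we have $\dc\gg\sqrt{\ac}$, so the two parts together
show that the ring lowers the critical value by an amount of order $\dc$.

\section{Discussion on the method}

The proof in \cite{TV} alternates between exploration along the random edges
and expansion along the ring. This requires the distribution of the gaps
between active vertices, estimates for each phase conditionally on the
earlier ones, a recursion for the sizes of the phases and a bound on their
number. The critical case relies also on a central limit theorem for $A_0^*$
from \cite{JLTV}.

Here there is a single exploration, which uses both kinds of edges. We
record \emph{when} a vertex receives a random edge from the explored set,
rather than from whom. These records, called marks, are independent,
whichever vertices the ring leads us to explore. Give weight $2$ to a seed
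and weight $1$ to a mark. Activation may travel far along the ring, but a
vertex which needs the ring always has total weight at least $3$ within
distance $2$. Each unit of weight costs a factor $O(\theta)$ in probability,
so there are $O_P(n\theta^3)=O_P(\dc)$ such vertices. This one first moment
bound replaces the analysis of all the phases. For a lower bound of the same
order it is enough to look at the ring neighbours of the seeds.

Several ingredients are borrowed. Exploration with marks indexed by time is
the method of Scalia-Tomba \cite{ST} and of \cite[Section 2]{JLTV}.
Lemma~\ref{LB} below, which does not involve the ring, is a version of
estimates in \cite[Sections 7 and 8]{JLTV}, and the martingale in its proof
is taken from there. The observation that activations by one ring edge and
one random edge give a gain of order $p\tc^2$ is due to Turova and Vallier
\cite[Lemma 4.1]{TV}.

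\section{Proofs}

\subsection{Reformulation}

Let $\xi_{s,v}$, $s\ge1$, $v\in V$, be independent Bernoulli variables with
parameter $p$, independent of $\cA_0$. We construct the random edges
together with a list $u_1,u_2,\ldots$ of \emph{used} vertices.

At step $s$, call an unused vertex \emph{available} if it is a seed or has
at least two neighbours, by edges of either kind, among
$u_1,\ldots,u_{s-1}$. Let $u_s$ be the smallest available seed or, if no
seed is left, the smallest available vertex. For each
$v\notin\{u_1,\ldots,u_s\}$, join $u_s$ to $v$ by a random edge if and only
if $\xi_{s,v}=1$. When no vertex is available, stop, and decide the
remaining pairs by further independent trials with probability $p$.

Every pair is decided exactly once, by a variable independent of $\cA_0$ and
of all those examined before. Hence the graph is $G^1_{n,p}$, and it is
independent of $\cA_0$. Every used vertex is eventually active. At the end
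all seeds are used and no unused vertex has two used neighbours. So the list
is exactly the final active set, and its length is $A^*$.

Say that $v$ gets a \emph{mark} at time $s$ if $\xi_{s,v}=1$, even if $v$
is already used or the exploration has stopped. For real $t\ge0$ put
\[
M_v(t)=\sum_{1\le s\le t}\xi_{s,v},\qquad
B(t)=\#\{v:\ v\in\cA_0\ \text{ or }\ M_v(t)\ge2\}.
\]
These variables do not depend on the ring, and
\[
B(t)\overset{d}{=}A_0+\Bin\bigl(n-A_0,\pi(t)\bigr),\qquad
\pi(t)=\P\{\Bin(\floor t,p)\ge2\}.
\]
If $v$ is never used, then its marks up to time $A^*$ are edges to distinct
used vertices, so $M_v(A^*)\le1$. Thus every vertex counted by $B(A^*)$ is
eventually active, and
\begin{equation}\label{stop}
A^*\ge B(A^*).
\end{equation}

\subsection{The number of vertices activated with the help of the ring}

\begin{lem}\label{LU}
Let $A_0\le3\tc$ and $t=t(n)\in[0,3\tc]$. There is a random variable
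$Y=O_P(\dc)$ such that $A^*>t$ implies $B(t)+Y>t$.
\end{lem}

\begin{proof}
Define the weight $w(v)=2\cdot\ind\{v\in\cA_0\}+M_v(t)$, and let $Y$ be the
number of $v\in V$ with
\begin{equation}\label{five}
w(v-2)+w(v-1)+w(v)+w(v+1)+w(v+2)\ge3 .
\end{equation}
For \eqref{five} to hold, these five vertices must carry two seeds, or a
seed and a mark, or three marks. Since $A_0/n\le3\theta^2$ and
$tp\le3\theta$, this has probability
\[
O\bigl((A_0/n)^2+(A_0/n)\,tp+(tp)^3\bigr)=O(\theta^3).
\]
Hence $\E Y=O(\dc)$, and $Y=O_P(\dc)$.

Suppose that $A^*>t$, and consider the list $u_1,\ldots,u_{\floor t+1}$. For
$v$ in this list, let $k(v)$ be the number of ring neighbours of $v$ which
precede it. Each random edge from an earlier vertex of the list gives $v$ a
mark by time $t$. As $v$ was available when it was chosen,
\begin{equation}\label{need}
w(v)+k(v)\ge2 .
\end{equation}
If $v+1$ precedes $v$, then \eqref{need} for $v+1$ leaves two possibilities.
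Either $w(v+1)\ge2$, or else $w(v+1)=1$ and $v+2$ precedes $v+1$. In the
second case $k(v+2)\le1$, so $w(v+2)\ge1$. In both cases
$w(v+1)+w(v+2)\ge2$. The same applies on the other side of $v$. Therefore
the sum in \eqref{five} is at least
\[
w(v)+2k(v)\ge4-w(v).
\]
So each of the $\floor t+1$ listed vertices either has $w(v)\le1$ and is
counted by $Y$, or has $w(v)\ge2$ and is counted by $B(t)$.
\end{proof}

\begin{lem}\label{LL}
Let $A_0\sim\ac$ and $\dc\to\infty$. There is a random variable
$Z=(1/4+o_P(1))\dc$ such that $A^*\le3\tc$ implies $A^*\ge B(A^*)+Z$.
\end{lem}

\begin{proof}
The vertices $u_1,\ldots,u_{A_0}$ are the seeds in increasing order. Put
$N=\{v\notin\cA_0:\ v-1\in\cA_0\}$. Let $Z$ count the $v\in N$ which get
exactly one mark up to time $3\tc$, and get it at a time $s\le A_0$ with
$u_s\ne v-1$. Such a vertex is adjacent to the two seeds $v-1$ and $u_s$, so
it becomes active. If $A^*\le3\tc$, it is not among the active vertices
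counted by $B(A^*)$. This gives the inequality.

Given $\cA_0$, the variable $Z$ has the distribution
\[
\Bin\bigl(|N|,\ (A_0-1)p(1-p)^{\floor{3\tc}-1}\bigr).
\]
Now $A_0-|N|$ is the number of pairs of consecutive seeds, whose mean is
$A_0(A_0-1)/(n-1)=o(A_0)$. Since also $p\tc\to0$, the conditional mean of
$Z$ is $(1+o_P(1))pA_0^2=(1/4+o_P(1))\dc$. As $\dc\to\infty$, Chebyshev's
inequality completes the proof.
\end{proof}

\subsection{The number of vertices with two marks}

We shall use three standard bounds for $X$ with distribution $\Bin(m,p)$ and
mean $\mu=mp$. Le Cam's inequality \cite{LC} gives
$|\P\{X\ge2\}-\P\{\Po(\mu)\ge2\}|\le mp^2$. Chernoff's inequality
\cite[Theorem 2.1]{JLR}, valid for any binomial variable, gives
$\P\{X\le t\}\le\exp(-(\mu-t)^2/(2\mu))$ for $t\le\mu$. Finally, adding the
two terms,
\begin{equation}\label{one}
\P\{X\le1\}\le(1+mp)(1-p)^{m-1}.
\end{equation}

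\begin{lem}\label{LB}
For any $A_0$ the following holds.
\begin{enumerate}
\item $B(t)-t=(1-\tpi(t))(A_0-g(t))+\rho(t)$, where
$\sup_{t\le3\tc}|\rho(t)|=O_P(\sqrt{\ac})$.
\item W.h.p.\ $B(t)>t$ for all integers $t$ with $3\tc\le t\le n-1/p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Condition on $\cA_0$, and let $\tau_v$ be the time of the second mark of
$v$. The processes $\ind\{\tau_v>t\}/\P\{\tau_v>t\}-1$, $t=0,1,\ldots$, are
independent, and each is a martingale with mean $0$ in its own filtration.
Their sum over $v\notin\cA_0$ is the martingale
\[
\frac{\E B(t)-B(t)}{1-\pi(t)},\qquad\text{with variance}\quad
\frac{(n-A_0)\pi(t)}{1-\pi(t)}.
\]
As $\pi(t)\le(tp)^2$, this variance is $O(\ac)$ for $t\le3\tc$. By Doob's
maximal inequality, $\sup_{t\le3\tc}|B(t)-\E B(t)|=O_P(\sqrt{\ac})$.

Le Cam's inequality and the bound $0\le\tpi'(t)\le tp^2$ give
$|\pi(t)-\tpi(t)|\le2tp^2\le6/n$ for real $t\le3\tc$. Thus $\E B(t)-t$
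differs by at most $6$ from
\[
A_0+(n-A_0)\tpi(t)-t=(1-\tpi(t))(A_0-g(t)).
\]

(ii) Let $n$ be large, $t_1=\floor{1/(10p)}$ and $t_2=\floor{n/400}$. For
integers $t\le t_1$,
\[
\pi(t)\ge\binom t2p^2(1-tp)\ge0.45\,t(t-1)p^2 .
\]
This gives $n\pi(t)\ge1.3\,t$ for $3\tc\le t\le t_1$. The same bound holds
for $t_1\le t\le t_2$, because there $\pi(t)\ge\pi(t_1)\ge0.004$. Since
$B(t)$ dominates $\Bin(n,\pi(t))$, Chernoff's inequality yields
\[
\sum_{3\tc\le t\le t_2}\P\{B(t)\le t\}\le\sum_{t\ge3\tc}e^{-t/30}=o(1).
\]
Finally, \eqref{one} gives $\E(n-B(t_2))=O(n^2p\,e^{-np/400})=o(1/p)$. So
w.h.p.\ $B(t)\ge B(t_2)>n-1/p$ for all $t\ge t_2$.
\end{proof}

Combining part (ii) with \eqref{stop}, we see that
\begin{equation}\label{gap}
\text{w.h.p.\ either}\quad A^*\le3\tc\quad\text{or}\quad A^*>n-1/p .
\end{equation}

\subsection{Critical case: proof of Theorem \ref{T2}}

(i) By \eqref{ratio} we have $\sqrt{\ac}=o(\dc)$, and in particular
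$\dc\to\infty$. For all $t\le3\tc$ we have $A_0-g(t)\ge A_0-\acx\ge-\dc/5$.
Hence, by Lemma~\ref{LB}(i) and with $Z$ as in Lemma~\ref{LL},
\[
\inf_{t\le3\tc}\bigl(B(t)+Z-t\bigr)\ge
\Bigl(\frac14-\frac15+o_P(1)\Bigr)\dc ,
\]
which is positive w.h.p. By Lemma~\ref{LL} this excludes $A^*\le3\tc$, and
\eqref{gap} gives the result.

(ii) Take $t=\tcx$ in Lemmas~\ref{LU} and \ref{LB}(i). Since
$g(\tcx)=\acx$,
\[
B(\tcx)+Y-\tcx=(1+o(1))(A_0-\acx)+O_P\bigl(\sqrt{\ac}+\dc\bigr),
\]
which is negative w.h.p. By Lemma~\ref{LU}, w.h.p.\
$A^*\le\tcx=(1+o(1))\tc$. \qed

\begin{rem}
Part (i) does not extend to $p\gg n^{-3/4}$, although an extension up to
$p=n^{-2/3}$ was suggested in \cite{TV}. Indeed, let $p\gg n^{-3/4}$ and
$A_0=\acx+O(1)$. The shifted binomial variable $B(\tcx)-\tcx$ has mean
$O(1)$ and variance $(1+o(1))\ac$, while $Y=o_P(\sqrt{\ac})$. By
Lemma~\ref{LU} and the central limit theorem,
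$\P\{A^*\le\tcx\}\ge1/2-o(1)$.
\end{rem}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Subcritical case}

By \eqref{g} and Lemma~\ref{LB}(i), uniformly in $0\le x\le3$,
\[
B(x\tc)-x\tc=\bigl(\alpha/2-x+x^2/2+o_P(1)\bigr)\tc .
\]
The polynomial $\alpha/2-x+x^2/2$ is strictly decreasing on $[0,1]$ and
vanishes at $\varphi(\alpha)$. For fixed $0\le x<\varphi(\alpha)$ we thus
have w.h.p.\ $B(t)>t$ for all $t\le x\tc$, and so $A^*>x\tc$ by
\eqref{stop}. For fixed $x\in(\varphi(\alpha),1]$, apply Lemma~\ref{LU} with
$t=x\tc$. Since $Y=o_P(\tc)$, w.h.p.\ $B(t)+Y<t$, and so $A^*\le x\tc$. This
proves part (i).

\subsubsection{Supercritical case}

Now $A_0-g(t)\ge A_0-\acx\ge(\delta-o(1))\ac$ for all $t\le3\tc$. By
Lemma~\ref{LB}(i), w.h.p.\ $B(t)>t$ for all these $t$. Hence \eqref{stop}
and \eqref{gap} give $A^*>n-1/p$ w.h.p.

Assume in addition that $2np-\log n\to\infty$. Call a set $I\subset V$
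\emph{blocked} if each of its vertices has at most one neighbour outside
$I$. The final inactive set is blocked, so it suffices to show that w.h.p.\
no set with $1\le|I|\le1/p$ is blocked.

Fix a set $I$ of such size and split it into maximal arcs of $R_n$. If $I$
is blocked, each arc has at least two vertices. An end of an arc already has
a ring neighbour outside $I$, so it must have no random edge to the other
$n-|I|-1$ vertices outside $I$. This has probability
$(1-p)^{n-|I|-1}\le q:=e^{2-np}$. An inner vertex of an arc must have at
most one random edge leaving $I$. By \eqref{one} this has probability at
most $r:=(1+np)q=o(1)$. These events concern disjoint sets of pairs, so
$\P\{I\text{ is blocked}\}$ is at most the product of $q^2r^{|J|-2}$ over
the maximal arcs $J$ of $I$.

A set is determined by its maximal arcs, and the ring has at most $n$ arcs
of each length. Letting $J$ run over all arcs with at least two vertices, we
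find that the expected number of blocked sets with $1\le|I|\le1/p$ is at
most
\[
\prod_J\bigl(1+q^2r^{|J|-2}\bigr)-1\le
\exp\Bigl(\frac{nq^2}{1-r}\Bigr)-1 .
\]
This tends to $0$, because $nq^2=e^{4+\log n-2np}\to0$. Thus w.h.p.\
$A^*=n$. \qed

\end{document}
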